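\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\bar\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Eventual smoothness of small-mass solutions to a singular chemotaxis-Stokes system in three dimensions}
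\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We consider the system
\[
n_t+u\cdot\nabla n=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big),\quad
c_t+u\cdot\nabla c=\Delta c-nc,\quad
u_t+\nabla P=\Delta u+n\nabla\phi,\quad \nabla\cdot u=0
\]
in a smoothly bounded domain $\Omega\subset\R^3$, with no-flux conditions for $n$ and $c$ and the no-slip condition for $u$. The parameter range is $0<\chi<1+\sqrt{11/3}$, which contains the prototypical value $\chi=1$. We prove that if the total mass of cells is small, then there is a global generalized solution which becomes classical after a waiting time and converges exponentially to equilibrium. No other norm of the data has to be small, and no symmetry is assumed. Moreover, a classical solution of small mass that exists beyond the waiting time is global and bounded.

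Such a result was known in the plane, where the mass is a critical quantity. In three dimensions the mass is supercritical, and the result appears to be new also in the absence of fluid. The main tool is an inequality of Li--Yau type for $\ln c$, weighted by the solution of a backward equation.

\medskip\noindent\textbf{Keywords:} chemotaxis, singular sensitivity, signal consumption, Stokes, eventual regularity, stabilization

\noindent\textbf{MSC (2020):} 35B65, 35B40 (primary), 35K51, 35Q92, 92C17
\end{abstract}

\section{Introduction}
Bacteria placed at one end of a tube of nutrient can move through it as a sharply delimited band (\cite{Adler}). Keller and Segel (\cite{KS}) explained this by letting the cells respond to the relative gradient of the substance they consume. For linear consumption, the cell density $n$ and the signal concentration $c$ then solve
\begin{equation}\label{KS}
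n_t=\Delta n-\chi\nabla\cdot\Big(\frac nc\nabla c\Big),\qquad c_t=\Delta c-nc .
\end{equation}
Consumption drives $c$ towards zero, which is where the sensitivity is singular. Global smooth solutions of \eqref{KS} were obtained in one dimension (\cite{TWW}) and for small data in $\R^2$ and $\R^3$ (\cite{WXY}). In bounded planar domains, Winkler constructed generalized solutions for large data (\cite{Win16a}) and showed that they eventually become smooth if their mass is small (\cite{Win16b}). We refer to \cite{LW23} for a survey.

\medskip\noindent\textbf{Eventual regularity in planar fluids.} Swimming cells are transported by the surrounding liquid and act on it through their weight (\cite{Tuval}). For slow flows this leads to
\begin{equation}\label{CS}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\chi\nabla\cdot\big(\tfrac nc\nabla c\big), &&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=\Delta c-nc, &&x\in\Omega,\ t>0,\\
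u_t+\nabla P&=\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0, &&x\in\Omega,\ t>0,
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{BC}
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega,\qquad\quad (n,c,u)(\cdot,0)=(n_0,c_0,u_0).
\end{equation}
The choice $\phi\equiv0$, $u_0\equiv0$ gives back \eqref{KS}. In the plane, generalized solutions of \eqref{CS} were found by Wang (\cite{Wang}), and Black proved the following (\cite[Theorem 1.1]{Black}).

\begin{thmx}\label{thmA}
Let $\Omega\subset\R^2$ be smoothly bounded and $\chi=1$. If the data are suitably regular and $\io n_0$ lies below a positive threshold, then the solution from \cite{Wang} is classical for large times, and $(n,c,u,\frac{\nabla c}{c})$ tends uniformly to $(\frac1{|\Omega|}\io n_0,0,0,0)$.
\end{thmx}

Liu (\cite{Liu21}) extended this to planar Navier--Stokes fluids. The idea of \cite{Win16b,Black} has two parts. First, the time average of $\io|\nabla\ln c|^2$ is asymptotically bounded by the mass, so that a certain energy is small at some instant. Second, this energy cannot grow once it is small.

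\medskip\noindent\textbf{The three-dimensional problem.} The scaling $(n,c)\mapsto(\lambda^2n,c)(\lambda x,\lambda^2t)$ of \eqref{KS} preserves $\int n$ and $\int|\nabla\ln c|^2$ in two dimensions. In three dimensions it multiplies both by $\lambda^{-1}$, and the invariant norms are those of $n$ in $L^{3/2}$ and of $\nabla\ln c$ in $L^3$. Small mass is therefore compatible with arbitrarily strong concentration at small scales, and the planar argument gives no regularity.

For \eqref{KS} in higher dimensions, Winkler (\cite{Win18}) constructed radially symmetric renormalized solutions, which are smooth away from the origin. Nonradial generalized solutions have been obtained under logistic damping (\cite{LL}) and under slower consumption (\cite{Fuest}); the eventual smoothness result of the latter work is again planar. Much more is known if the sensitivity is less singular. For constant sensitivity, eventual smoothness in three dimensions is due to \cite{TW,Win17}, and global regularity for large data was recently established in \cite{SWY1,SWY2}. Sensitivities $\chi c^{-\theta}$ with $\theta<1$ are treated in \cite{Liu3D}. In these cases the taxis weakens when the signal is multiplied by a small constant, whereas \eqref{CS} is invariant under this operation. To our knowledge, it has remained open whether Theorem~\ref{thmA} has a three-dimensional counterpart, even for \eqref{KS}.

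\medskip\noindent\textbf{Main results.} We show that it has. Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary, not necessarily convex, and
\begin{equation}\label{par}
\phi\in C^2(\bom),\qquad 0<\chi<1+\sqrt{11/3}\approx2.91 .
\end{equation}
With $A$ denoting the Stokes operator in $L^2_\sigma(\Omega)$, we assume that
\begin{equation}\label{IR}
\left\{\begin{aligned}
&n_0\in C^0(\bom)\text{ with }0\le n_0\not\equiv0,\\
&c_0\in W^{1,\infty}(\Omega)\text{ with }c_0>0\text{ in }\bom,\\
&u_0\in D(A^\alpha)\text{ for some }\alpha\in(\tfrac34,1).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{par}. There exist $m_\star>0$ and $K>0$, depending only on $\Omega$, $\phi$ and $\chi$, with the following property. Let the data satisfy \eqref{IR} and $\io n_0\le m_\star$, and set
\begin{equation}\label{T}
T:=K\Big(1+\io\ln\frac{\|c_0\|_{L^\infty(\Omega)}}{c_0}+\ln\big(1+\|u_0\|_{L^2(\Omega)}\big)\Big).
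\end{equation}
Then \eqref{CS}--\eqref{BC} has a global generalized solution in the sense of Definition~\ref{def} such that $n$, $c$ and $u$ belong to $C^{2,1}(\bom\times[T,\infty))$. In $\bom\times[T,\infty)$ we have $c>0$, and together with some $P$ these functions satisfy \eqref{CS} and the boundary conditions classically. Moreover, $\io n(\cdot,t)=\io n_0$ for $t\ge T$, and there are $C,\gamma>0$ such that
\begin{equation}\label{conv}
\Big\|n(\cdot,t)-\frac1{|\Omega|}\io n_0\Big\|_\infty+\|c(\cdot,t)\|_\infty+\Big\|\frac{\nabla c(\cdot,t)}{c(\cdot,t)}\Big\|_\infty+\|u(\cdot,t)\|_\infty\le Ce^{-\gamma t}\quad\text{for all }t\ge T.
\end{equation}
\end{theorem}

The waiting time does not depend on how concentrated $n_0$ is. The same estimates exclude late blow-up and blow-up in infinite time, a statement that involves no generalized solution concept.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, let $(n,c,u)$ be the classical solution of \eqref{CS}--\eqref{BC} on its maximal interval $[0,\Tm)$. If $\Tm>T$, then $\Tm=\infty$, and the solution is bounded and satisfies \eqref{conv}.
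\end{theorem}

We make no claim about regularity or conservation of mass of the generalized solution before time $T$. Larger values of $\chi$, large mass and Navier--Stokes fluids are not covered.

\medskip\noindent\textbf{Main ideas.} We keep the two-part scheme of \cite{Win16b,Black}, but the instant of smallness now has to be found for subcritical norms. Time averaging still provides a unit interval $[t_0,t_0+1]$ on which $\tilde c:=c/\|c(\cdot,t_0)\|_\infty$ is close to $1$ in $L^1$. On this interval we solve
\[
-h_t-u\cdot\nabla h=\Delta h+\chi\nabla\ln c\cdot\nabla h-nh,\qquad h(\cdot,t_0+1)=1 .
\]
One may read $h$ as the probability that a cell survives until time $t_0+1$ if it is removed at rate $n$. Duality gives
\[
\int_{t_0}^{t_0+1}\!\!\io n^2h\le\io n_0 ,
\]
which would be a subcritical bound if $h$ were bounded from below. To obtain such a lower bound we use the weight $\omega:=h\,\tilde c^{\,1+\chi/2}$. For this exponent, the evolution of
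\[
\io\omega\,\big(\Delta\ln c+a|\nabla\ln c|^2+\delta|\nabla\ln h|^2\big)
\]
is coercive for suitable $a,\delta>0$, up to a multiple of $\io n^2h$ and terms of lower order. It follows that $\nabla\omega^{1/4}$ is small in $L^4$ at some instant. Since $4>3$, the weight is then uniformly close to $1$ and can be dropped.

The expression $\Delta\ln c+a|\nabla\ln c|^2$ goes back to Li and Yau (\cite{LY}). Integrating Bochner's identity against the solution of an adjoint equation is the idea of Evans' nonlinear adjoint method (\cite{Evans}), and similar second order estimates are used for mean field games. What is specific here is that $h$ solves the adjoint of the \emph{cell} equation, and that the power of $\tilde c$ converts it into a weight adapted to the \emph{signal} equation.

\medskip\noindent\textbf{Notation.} We write $m:=\io n_0$, $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$ and $H^1:=W^{1,2}(\Omega)$. By $\cP$ we denote the Helmholtz projection and by $\lambda_1>0$ the first eigenvalue of $A$. Unless stated otherwise, the positive constants $C$ and $\kappa$ depend only on $\Omega$, $\phi$ and $\chi$ and may change from line to line. If $y\in C^2(\bom)$ and $\partial_\nu y=0$, then
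\begin{equation}\label{MS}
\partial_\nu|\nabla y|^2\le C|\nabla y|^2\ \text{ on }\partial\Omega\qquad\text{and}\qquad\|\nabla y\|_{H^1}\le C\|\Delta y\|_2
\end{equation}
by \cite[Lemma 4.2]{MS} and elliptic regularity. We also use the trace inequality
\begin{equation}\label{trace}
\ib|X|^2\le\sigma\|\nabla X\|_2^2+C_\sigma\|X\|_2^2\qquad\text{for all }X\in H^1\text{ and }\sigma>0 .
\end{equation}

\section{Elementary properties of a family of problems}
To treat \eqref{CS} and its regularizations together, for $\eps\in[0,1)$ we let
\[
f_\eps(s):=s(1+\eps s)^{-3/4},\qquad s\ge0,
\]
so that $0\le f_\eps(s)\le s$ and $0\le f_\eps'\le1$. With the abbreviation $V:=f_\eps(n)$ we consider
\begin{equation}\label{CSe}
\left\{\begin{aligned}
n_t+u\cdot\nabla n&=\Delta n-\chi\nabla\cdot(n\nabla\ln c),\\
c_t+u\cdot\nabla c&=\Delta c-Vc,\\
u_t+\nabla P&=\Delta u+V\nabla\phi,\qquad\nabla\cdot u=0,
\end{aligned}\right.
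\end{equation}
under the conditions \eqref{BC}. The case $\eps=0$ is \eqref{CS}. It matters later that the first equation is left unchanged.

\begin{lemma}\label{local}
Assume \eqref{IR} and let $\eps\in[0,1)$. There are $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{CSe}, \eqref{BC} with
\[
n,c,u\in C^0(\bom\times[0,\Tm))\cap C^{2,1}(\bom\times(0,\Tm)),\qquad c\in L^\infty_{loc}([0,\Tm);W^{1,4}(\Omega)),
\]
and with $n,c>0$ for $t>0$. If $\Tm<\infty$, then
\begin{equation}\label{ext}
\|n\|_\infty+\|c\|_{W^{1,4}(\Omega)}+\|1/c\|_\infty+\|A^\alpha u\|_2\quad\text{is unbounded on }(0,\Tm).
\end{equation}
Furthermore, $\io n(\cdot,t)=m$, the function $t\mapsto\|c(\cdot,t)\|_\infty$ is nonincreasing, and $c$ belongs to $C^{3+\theta,\frac{3+\theta}2}_{loc}(\bom\times(0,\Tm))$ for $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Existence, uniqueness and \eqref{ext} follow from the usual contraction argument, see \cite[Lemma 2.1]{Win12} and \cite[Lemma 2.1]{Black}. The other assertions follow by integrating the first equation, from the maximum principle, and from Schauder theory (\cite[IV.5]{LSU}).
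\end{proof}

From now on $(n,c,u)$ denotes this solution. We add the index $\eps$ only when passing to the limit.

\subsection{Linear estimates that are independent of the flow}
The next lemma rests on the classical arguments of Nash and Alikakos (\cite{Nash,Ali}). In it, $u$ may be any solenoidal $C^1$ field vanishing on $\partial\Omega$.

\begin{lemma}\label{moser}
Let $y\ge0$ be a classical solution of $y_t+u\cdot\nabla y=\Delta y+\nabla\cdot(yB)$ in $\bom\times[t_1,t_2)$, with $\partial_\nu y=B\cdot\nu=0$ on $\partial\Omega$.
\begin{itemize}
\item[(i)] If $\|B(\cdot,t)\|_4\le M$ for all $t$, then for each $s>0$,
\[
\|y(\cdot,t)\|_\infty\le C(\Omega,M,s)\io y(\cdot,t_1)\qquad\text{for }t\in[t_1+s,t_2).
\]
\item[(ii)] There is $\tau=\tau(\Omega)\ge2$ such that if $B\equiv0$ and $t_1+\tau<t_2$, then
\[
y(\cdot,t_1+\tau)\ge\frac1{2|\Omega|}\io y(\cdot,t_1)\qquad\text{in }\Omega .
\]
\end{itemize}
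\end{lemma}

\begin{proof}
(i) For $p\ge2$ let $y_p:=\io y^p$. When we test with $y^{p-1}$, the term containing $u$ vanishes. The Young and Gagliardo--Nirenberg inequalities give
\[
y_p'+\|\nabla y^{p/2}\|_2^2\le p^2M^2\|y^{p/2}\|_4^2\le\tfrac12\|\nabla y^{p/2}\|_2^2+Cp^8y_p ,
\]
with $C=C(\Omega,M)$. By Nash's inequality $y_p^{5/3}\le C\|y^{p/2}\|_{H^1}^2\,y_{p/2}^{4/3}$, we obtain
\[
y_p'+\kappa\, y_{p/2}^{-4/3}y_p^{5/3}\le Cp^8y_p .
\]
This is a linear inequality for $y_p^{-2/3}$. Let $Y_k$ be the supremum of $y_{2^k}$ over $t\ge t_1+(1-2^{-k})s$. Then $Y_0=\io y(\cdot,t_1)$ and $Y_k\le C(2^{8k}+2^k/s)^{3/2}Y_{k-1}^2$. Hence $Y_k^{2^{-k}}\le C(\Omega,M,s)Y_0$, and we let $k\to\infty$.

(ii) The mean value $\bar y$ is constant in time. By linearity, (i) extends to solutions that change sign, with the $L^1$ norm on the right. By Poincar\'e's inequality, $\|y-\bar y\|_2$ decays exponentially at a rate independent of $u$. Applying (i) on the first and on the last unit interval, we find $\|y(\cdot,t_1+\tau)-\bar y\|_\infty\le Ce^{-\kappa\tau}\bar y$. It remains to take $\tau$ large.
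\end{proof}

\subsection{The Stokes subsystem}
An $L^1$ force does not give $\nabla u\in L^2$, but it gives a critical bound. We express this through
\[
U(t):=\sup\Big\{\io|\nabla u(\cdot,t)|\,X^2\ \Big|\ \|X\|_{H^1}\le1\Big\}.
\]

\begin{lemma}\label{stokes}
There is $K_u=K_u(\Omega,\phi)>0$ such that for all $\eps\in[0,1)$,
\begin{align}
\|u(\cdot,t)\|_2+\|\nabla u(\cdot,t)\|_{6/5}&\le K_u\big(m+\|\nabla u_0\|_2\big)&&\text{for }t\in(0,\Tm),\label{u1}\\
U(t)&\le K_u\big(m+e^{-\lambda_1t}\|u_0\|_2\big)&&\text{for }t\in[1,\Tm).\label{u2}
\end{align}
\end{lemma}

\begin{proof}
For $j\in\{0,1\}$ and $1<p\le q<\infty$ the Stokes semigroup satisfies
\[
\|\nabla^je^{-sA}\cP g\|_q\le Cs^{-\frac j2-\frac32(\frac1p-\frac1q)}\|g\|_p\qquad\text{for all }s>0
\]
(\cite{Giga}, \cite[Lemma 2.3]{CL}). For $j=0$ this extends to $q=\infty$ by the Gagliardo--Nirenberg inequality, and then to $p=1$ by duality. The semigroup property gives the case $j=p=1$. In particular,
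\[
\|\nabla e^{-sA}\cP g\|_{6/5}\le Cs^{-3/4}\|g\|_1\qquad\text{and}\qquad\|\nabla e^{-sA}\cP g\|_2\le Cs^{-5/4}\|g\|_1 .
\]
Write $\nabla u(\cdot,t)=\nabla e^{-tA}u_0+G$ with $G:=\int_0^t\nabla e^{-sA}\cP(V(\cdot,t-s)\nabla\phi)\,ds$. Following an argument of Meyer and Yamazaki (see \cite{Yam}), we split the integral at $s=\rho$. Since $\io V\le m$, this gives $G=G_1+G_2$ with
\[
\|G_1\|_{6/5}\le Cm\rho^{1/4},\qquad\|G_2\|_2\le Cm\rho^{-1/4}.
\]
For $\sigma>0$ take $\rho=m/\sigma$. Chebyshev's inequality yields $|\{|G|>2\sigma\}|\le C(m/\sigma)^{3/2}$, that is, $\|G\|_{L^{3/2,\infty}(\Omega)}\le Cm$.

The norm $\|\nabla e^{-tA}u_0\|_2$ is at most $\|\nabla u_0\|_2$, and for $t\ge1$ it is at most $Ce^{-\lambda_1t}\|u_0\|_2$. Now \eqref{u1} follows from $W^{1,6/5}_0(\Omega)\hookrightarrow L^2(\Omega)$. For \eqref{u2} we use H\"older's inequality in Lorentz spaces and the embedding $H^1\hookrightarrow L^{6,2}(\Omega)$ (see \cite{Tartar}):
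\[
\io|\nabla u|X^2\le C\|\nabla u\|_{L^{3/2,\infty}(\Omega)}\|X\|^2_{L^{6,2}(\Omega)}\le C\|\nabla u\|_{L^{3/2,\infty}(\Omega)}\|X\|_{H^1}^2 .\qedhere
\]
\end{proof}

\subsection{The logarithmic variable and global existence for $\eps>0$}
The function $z:=-\ln(c/\|c_0\|_\infty)\ge0$, with initial value $z_0$, satisfies
\begin{equation}\label{zeq}
z_t+u\cdot\nabla z=\Delta z-|\nabla z|^2+V,\qquad n_t+u\cdot\nabla n=\Delta n+\chi\nabla\cdot(n\nabla z).
\end{equation}

\begin{lemma}\label{basic}
For all $\eps\in[0,1)$ and $t\in(0,\Tm)$,
\begin{align}
\io z(\cdot,t)+\int_0^t\!\!\io|\nabla z|^2&\le\io z_0+mt,\label{b1}\\
\int_0^t\!\!\io|\nabla\ln(n+1)|^2&\le2m+\chi^2\Big(\io z_0+mt\Big).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Integrating the equation for $z$ gives \eqref{b1}. Testing the equation for $n$ with $\frac1{n+1}$ gives
\[
\ddt\io\ln(n+1)\ge\frac12\io|\nabla\ln(n+1)|^2-\frac{\chi^2}2\io|\nabla z|^2 .
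\]
Since $0\le\io\ln(n+1)\le m$, this implies \eqref{b2}.
\end{proof}

\begin{lemma}\label{global}
If $V$ is bounded in $L^\infty((0,\Tm);L^4(\Omega))$, then $\Tm=\infty$. This is the case whenever $\eps>0$.
\end{lemma}

\begin{proof}
Suppose that $\Tm<\infty$; constants may depend on the solution here. Duhamel's formula bounds $\|A^\alpha u\|_2$, and hence $\|u\|_\infty$. Consider the Neumann problem for $y_t+u\cdot\nabla y=\Delta y+g$, where $g$ is bounded in $L^4(\Omega)$ and $y(\cdot,0)\in W^{1,\infty}(\Omega)$. Heat semigroup estimates (\cite[Lemma 1.3]{Win10}) give
\[
\|y(\cdot,t)\|_{W^{1,4}(\Omega)}\le C+C\int_0^t(t-s)^{-1/2}\|y(\cdot,s)\|_{W^{1,4}(\Omega)}\,ds,
\]
so that $y$ is bounded in $W^{1,4}(\Omega)\hookrightarrow L^\infty(\Omega)$. With $g=-Vc$ this bounds $c$ in $W^{1,4}(\Omega)$. With $g=V$ and $y(\cdot,0)=z_0$ it bounds $1/c$, because $z\le y$ by comparison. Thus $\|\nabla z\|_4$ is bounded, and so is $n$ by Lemma~\ref{moser}(i). This contradicts \eqref{ext}. Finally, for $\eps>0$ we have $V^4\le\eps^{-3}n$.
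\end{proof}

\section{Generalized solutions and their approximation}
As in \cite{Win15,LW17}, we replace the first equation by a one-sided inequality for a function of $n$ and $c$, together with an upper bound for the mass. Let $r:=\chi+2$ and
\begin{gather*}
Y:=\frac{c^r}{n+1},\qquad\sigma:=\frac n{n+1},\qquad\ell:=\nabla\ln(n+1),\qquad v:=\nabla\ln c,\\
Q:=2\Big|\ell-\frac{r+\chi\sigma}2\,v\Big|^2+\frac{r(r-2)-\chi^2\sigma^2}2\,|v|^2 .
\end{gather*}
Both summands of $Q$ are nonnegative. By the chain rule, solutions of \eqref{CSe} satisfy
\begin{equation}\label{Yeq}
Y_t+u\cdot\nabla Y+YQ+rVY=\nabla\cdot\Big(Y\big((r+\chi\sigma)v-\ell\big)\Big).
\end{equation}
Mass that concentrates in the limit still has weight. We record it by a measure in the fluid equation, which can be omitted when $\phi$ is constant.

\begin{definition}\label{def}
Let $n\ge0$ and $c>0$ a.e.\ in $\Omega\times(0,\infty)$, with $n\in L^1_{loc}(\bom\times[0,\infty))$, $c\in L^\infty(\Omega\times(0,\infty))$ and $\ln(n+1),\ln c\in L^2_{loc}([0,\infty);H^1)$. Let $u\in L^\infty((0,\infty);W_0^{1,6/5}(\Omega;\R^3))$ be solenoidal. We call $(n,c,u)$ a global generalized solution of \eqref{CS}--\eqref{BC} if there is a nonnegative Radon measure $\mu$ on $\bom\times[0,\infty)$ such that
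\begin{gather}
\iio n\vartheta+\int\vartheta\,d\mu\le m\int_0^\infty\vartheta,\label{d1}\\
-\iio Y\varphi_t-\io\frac{c_0^r\,\varphi(\cdot,0)}{n_0+1}+\iio Y(Q+rn)\varphi\le\iio Y\big(\ell-(r+\chi\sigma)v+u\big)\cdot\nabla\varphi,\label{d2}\\
-\iio c\varphi_t-\io c_0\varphi(\cdot,0)=\iio(cu-\nabla c)\cdot\nabla\varphi-\iio nc\varphi,\label{d3}\\
-\iio u\cdot\Psi_t-\io u_0\cdot\Psi(\cdot,0)=\iio\big(n\nabla\phi\cdot\Psi-\nabla u:\nabla\Psi\big)+\int\nabla\phi\cdot\Psi\,d\mu\label{d4}
\end{gather}
for all nonnegative $\vartheta=\vartheta(t)\in C_0^\infty([0,\infty))$, all nonnegative $\varphi\in C_0^\infty(\bom\times[0,\infty))$ and all solenoidal $\Psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{definition}

This concept is consistent with the classical one. Suppose that a generalized solution lies in $C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))$ and has $c>0$ everywhere. Then \eqref{d3} is the classical problem for $c$. Since $\partial Y/\partial n<0$, inequality \eqref{d2} says that $n$ is a supersolution of its initial-boundary value problem, so that $\io n(\cdot,t)\ge m$. By \eqref{d1}, $n$ is then a solution and $\mu=0$ (cf.\ \cite[Lemma 2.1]{Win15}).

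The limit procedure uses known arguments. In particular, the uniform integrability estimate is adapted from \cite{Fuest}.

\begin{lemma}\label{limit}
Assume \eqref{IR}. There are a sequence $\eps_j\searrow0$ and a global generalized solution $(n,c,u)$ such that, along this sequence, $n_\eps\to n$ and $c_\eps\to c$ a.e.\ in $\Omega\times(0,\infty)$, and $u_\eps\rightharpoonup u$ in $L^2_{loc}(\bom\times[0,\infty))$.
\end{lemma}

\begin{proof}
Fix $t'>0$. By Lemma~\ref{basic}, $z_\eps$ and $\ln(n_\eps+1)$ are bounded in $L^2((0,t');H^1)$. We have
\[
\partial_t\ln(n_\eps+1)=\nabla\cdot(\ell_\eps-\chi\sigma_\eps v_\eps)+|\ell_\eps|^2-\chi\sigma_\eps\ell_\eps\cdot v_\eps-u_\eps\cdot\ell_\eps .
\]
Together with \eqref{zeq} and \eqref{u1}, this shows that both time derivatives are bounded in $L^1((0,t');(W^{1,4}(\Omega))^*)$. By the Aubin--Lions lemma (\cite{Simon}) and a diagonal argument, along a sequence $z_\eps$ and $\ln(n_\eps+1)$ converge a.e.\ and in $L^2_{loc}$, and their gradients converge weakly in $L^2_{loc}$. This defines $n\ge0$ and $c>0$, and $V_\eps\to n$ a.e.

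By \eqref{u1} we may assume that $u_\eps\to u$ weakly-$*$ in $L^\infty((0,\infty);W_0^{1,6/5}(\Omega))$. We may also assume that $V_\eps$ converges vaguely to a measure. By Fatou's lemma this measure equals $n\,dx\,dt+\mu$ with $\mu\ge0$. This gives \eqref{d1} and \eqref{d4}.

Next,
\[
\ddt\io c_\eps\ln(n_\eps+1)+\io V_\eps c_\eps\ln(n_\eps+1)=\io c_\eps\Big(|\ell_\eps|^2-(2+\chi\sigma_\eps)\ell_\eps\cdot v_\eps+\chi\sigma_\eps|v_\eps|^2\Big),
\]
and the right-hand side is bounded in $L^1(0,t')$. Since $V_\eps c_\eps\le\|c_0\|_\infty n_\eps$, the family $(V_\eps c_\eps)$ is uniformly integrable. Hence $V_\eps c_\eps\to nc$ in $L^1_{loc}$, and \eqref{d3} follows.

Finally we test \eqref{Yeq} with $\varphi$. The functions $Y_\eps$, $\sigma_\eps$ and $V_\eps Y_\eps$ are uniformly bounded and converge a.e. Therefore all terms converge, except possibly the one containing $Q_\eps$. That term is a sum of squared $L^2$ norms of weakly convergent sequences, so it is lower semicontinuous. This proves \eqref{d2}.
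\end{proof}

\section{Eventual smoothness for small mass}
In Sections~\ref{s41}--\ref{s44} the constants do not depend on $\eps\in[0,1)$ or on the initial data.

\subsection{An interval on which the signal is almost constant}\label{s41}
We first use time averaging as in \cite{Win16b,Black}. In addition to the gradient of $z$, we need to control the distance of $c$ from its maximum.

\begin{lemma}\label{interval}
Let $\tau$ be as in Lemma~\ref{moser}, and let $N\ge1$ be an integer with $2N\tau<\Tm$. Then there is $t_0\in[N\tau,2N\tau-1]$ such that
\[
\sup_{t\in[t_0,t_0+1]}\io\Big(1-\frac{c(\cdot,t)}{\|c(\cdot,t_0)\|_\infty}\Big)+\int_{t_0}^{t_0+1}\!\!\io|\nabla z|^2\le\frac3N\io z_0+7\tau m .
\]
\end{lemma}

\begin{proof}
Let $M_k:=\|c(\cdot,k\tau)\|_\infty$. For $t\ge k\tau$, the function $M_k-c$ is a nonnegative supersolution of $y_t+u\cdot\nabla y=\Delta y$. By comparison and Lemma~\ref{moser}(ii),
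\[
M_k-M_{k+1}\ge\frac1{2|\Omega|}\io\big(M_k-c(\cdot,k\tau)\big).
\]
Hence
\[
d_k:=\io\Big(1-\frac{c(\cdot,k\tau)}{M_k}\Big)\le2|\Omega|\Big(1-\frac{M_{k+1}}{M_k}\Big)\le2|\Omega|\ln\frac{M_k}{M_{k+1}} .
\]
The sum of the right-hand sides over $k=N,\dots,2N-1$ is at most $2|\Omega|\min z(\cdot,2N\tau)\le2\io z(\cdot,2N\tau)$. So \eqref{b1} gives
\[
\sum_{k=N}^{2N-1}\Big(d_k+\int_{k\tau}^{(k+1)\tau}\!\!\io|\nabla z|^2\Big)\le3\Big(\io z_0+2N\tau m\Big).
\]
Choose $k$ with the smallest summand and put $t_0:=k\tau$. The claim follows because $\ddt\io(1-c/M_k)=\io Vc/M_k\le m$ for $t\ge t_0$.
\end{proof}

\subsection{A weighted inequality of Li--Yau type}\label{s42}
This subsection concerns arbitrary functions $\psi,\zeta$ on $\bom$. Later they will be the logarithms of the normalized signal and of the backward solution. We write
\[
b:=1+\frac\chi2,\qquad v:=\nabla\psi,\qquad w:=\nabla\zeta,\qquad\omega:=e^{\zeta+b\psi},
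\]
so that $\nabla\omega=\omega(w+bv)$, and we define
\[
I_0:=-\io\nabla\omega\cdot v,\qquad I_1:=\io\omega|v|^2,\qquad I_2:=\io\omega|w|^2 .
\]
If $\partial_\nu\psi=0$, then $I_0=\io\omega\Delta\psi$. For $a,\delta>0$ let
\begin{equation}\label{J}
J:=I_0+aI_1+\delta I_2=\io\omega\,q(v,w),\qquad q(v,w):=(a-b)|v|^2-v\cdot w+\delta|w|^2 .
\end{equation}
The derivative of $J$ in a direction $(\dot\psi,\dot\zeta)\in C^1(\bom)^2$ is
\begin{equation}\label{dJ}
J'[\dot\psi,\dot\zeta]=\io\omega\Big((\dot\zeta+b\dot\psi)q+q_v\cdot\nabla\dot\psi+q_w\cdot\nabla\dot\zeta\Big).
\end{equation}
Finally, let
\[
\cD:=\io\omega\big(|D^2\psi|^2+|D^2\zeta|^2+|v|^4+|w|^4\big),\qquad\cN:=\io\omega\big(|v|^2+|w|^2\big).
\]
The field $X:=\sqrt\omega\,(v,w)$ satisfies
\begin{equation}\label{X}
\|X\|_2^2=\cN\qquad\text{and}\qquad\|\nabla X\|_2^2\le C\cD .
\end{equation}
The upper bound on $\chi$ enters our proofs only through the next lemma.

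\begin{lemma}\label{algebra}
There are $a\in(0,1)$ and $\kappa>0$ such that for all symmetric $H\in\R^{3\times3}$ and all $s\ge0$,
\[
2(1-a)|H|^2+\chi\Big(\operatorname{tr}H+\frac b2s\Big)\big(\operatorname{tr}H+as\big)\ge\kappa\big(|H|^2+s^2\big).
\]
\end{lemma}

\begin{proof}
Let $\beta:=\frac b2=\frac{2+\chi}4$. Since $|H|^2=|H-\frac13(\operatorname{tr}H)I|^2+\frac13(\operatorname{tr}H)^2$, it suffices that the quadratic form $\frac23(1-a)x^2+\chi(x+\beta s)(x+as)$ is positive definite. For $a\in(0,1)$ this is equivalent to
\[
3\chi(\beta-a)^2<8\beta a(1-a).
\]
If $\chi<2$, take $a=\beta$. If $\chi=2$, take $a=\frac34$. If $\chi>2$, take $a=\frac\beta{2\beta-1}$. The condition then becomes $3\chi(\beta-1)<2$, that is, $\chi(\chi-2)<\frac83$, and this holds by \eqref{par}.
\end{proof}

For $\chi=1$ and $a=\frac34$, the left-hand side in the lemma is simply $\frac12|H|^2+(\operatorname{tr}H+\frac34s)^2$.

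\begin{lemma}\label{static}
Let $a$ be as in Lemma~\ref{algebra}. There are $\delta,\kappa,C>0$ such that for all $\psi,\zeta\in C^3(\bom)$ with $\partial_\nu\psi=\partial_\nu\zeta=0$,
\[
J'\big[\Delta\psi+|v|^2,\ -\Delta\zeta-|w|^2-\chi v\cdot w\big]\ge\kappa\cD-C\cN .
\]
\end{lemma}

\begin{proof}
Dots denote derivatives in the direction $\dot\psi=\Delta\psi+|v|^2$, $\dot\zeta=-\Delta\zeta-|w|^2-\chi v\cdot w$. The fields $v$, $w$ and $\nabla\omega$ are tangential on $\partial\Omega$.

\emph{Step 1: the weight.} We have $\dot\omega=\omega(\dot\zeta+b\dot\psi)$ and
\[
\frac{\Delta\omega}\omega=\Delta\zeta+b\Delta\psi+|w+bv|^2,\qquad\frac{\nabla\cdot(\omega v)}\omega=\Delta\psi+v\cdot w+b|v|^2 .
\]
Therefore
\[
\frac{\dot\omega+\Delta\omega-2\nabla\cdot(\omega v)}\omega=(2b-2)\Delta\psi+(2b-2-\chi)\,v\cdot w+b(b-1)|v|^2 .
\]
By our choice of $b$ the mixed term vanishes, so that
\begin{equation}\label{omega}
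\dot\omega=-\Delta\omega+2\nabla\cdot(\omega v)+S\omega\qquad\text{with}\qquad S:=\chi\Big(\Delta\psi+\frac b2|v|^2\Big).
\end{equation}

\emph{Step 2: three identities.} For $y\in\{\psi,\zeta\}$, Green's formula and Bochner's identity give
\begin{equation}\label{bochner}
\io\Delta\omega\,|\nabla y|^2-2\io\omega\nabla y\cdot\nabla\Delta y=2\io\omega|D^2y|^2-\ib\omega\,\partial_\nu|\nabla y|^2 .
\end{equation}
Integration by parts shows that $\dot I_0=\io\dot\omega\Delta\psi+\io\Delta\omega\,\dot\psi$. When we insert \eqref{omega}, the terms $\io\Delta\omega\Delta\psi$ cancel. Using \eqref{bochner} we obtain
\begin{align}
\dot I_0&=-2\io\omega v\cdot\nabla\Delta\psi+\io S\omega\Delta\psi+\io\Delta\omega\,|v|^2\notag\\
&=\io\omega\big(2|D^2\psi|^2+S\Delta\psi\big)-\ib\omega\,\partial_\nu|v|^2 .\label{I0}
\end{align}
In $\dot I_1=\io\dot\omega|v|^2+2\io\omega v\cdot\nabla\dot\psi$ the terms $\io\omega v\cdot\nabla|v|^2$ cancel, and
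\begin{align}
\dot I_1&=-\io\Delta\omega\,|v|^2+\io S\omega|v|^2+2\io\omega v\cdot\nabla\Delta\psi\notag\\
&=\io\omega\big(-2|D^2\psi|^2+S|v|^2\big)+\ib\omega\,\partial_\nu|v|^2 .\label{I1}
\end{align}
For $I_2$ we use $2w\cdot\nabla(v\cdot w)=2w\cdot D^2\psi\,w+v\cdot\nabla|w|^2$ and find
\begin{align*}
\dot I_2={}&-\io\Delta\omega\,|w|^2-2\io\omega w\cdot\nabla\Delta\zeta-\io\omega\big(2w+(2+\chi)v\big)\cdot\nabla|w|^2\\
&+\io\omega\big(S|w|^2-2\chi\,w\cdot D^2\psi\,w\big).
\end{align*}
Since $2+\chi=2b$, the third term on the right equals $-2\io\nabla\omega\cdot\nabla|w|^2=2\io\Delta\omega\,|w|^2$. So \eqref{bochner} yields
\begin{equation}\label{I2}
\dot I_2=\io\omega\big(2|D^2\zeta|^2+S|w|^2-2\chi\,w\cdot D^2\psi\,w\big)-\ib\omega\,\partial_\nu|w|^2 .
\end{equation}

\emph{Step 3: coercivity.} Let
\[
\cD_1:=\io\omega\big(|D^2\psi|^2+|v|^4\big),\qquad\cD_2:=\io\omega|D^2\zeta|^2,\qquad W:=\io\omega|w|^4 .
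\]
From $\io\nabla\cdot(\omega|w|^2w)=0$ we get
\[
W=-\io\omega\big(b|w|^2\,v\cdot w+2w\cdot D^2\zeta\,w+|w|^2\Delta\zeta\big).
\]
Young's inequality gives $W\le C(\cD_1+\cD_2)$, and hence $\cD\le C(\cD_1+\cD_2)$.

By \eqref{I0}, \eqref{I1}, Lemma~\ref{algebra} and \eqref{MS}, there is $\kappa_1>0$ with
\[
\dot I_0+a\dot I_1\ge\kappa_1\cD_1-(1-a)\ib\omega\,\partial_\nu|v|^2\ge\kappa_1\cD_1-C\ib|X|^2 .
\]
By \eqref{I2} and \eqref{MS}, there is $C_1>0$ with
\[
\dot I_2\ge2\cD_2-C\cD_1^{1/2}W^{1/2}-C\ib|X|^2\ge\cD_2-C_1\cD_1-C\ib|X|^2 .
\]
With $\delta:=\kappa_1/(2C_1)$ we conclude that $\dot J\ge2\kappa\cD-C\ib|X|^2$ for some $\kappa>0$. By \eqref{trace} and \eqref{X}, the boundary term is at most $\kappa\cD+C\cN$.
\end{proof}

\subsection{An instant of subcritical smallness}\label{s43}
We now turn the weak information of Lemma~\ref{interval} into smallness of the functional
\[
\cF(t):=\io nf_\eps(n)+\io|\nabla z|^4+\io|\nabla z|^2 .
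\]

\begin{proposition}\label{instant}
There are $\eta_0\in(0,1)$ and $K_1>0$ with the following property. Let $\eta\in(0,\eta_0]$ and $0<t_0<\Tm-1$, and put $\tilde c:=c/\|c(\cdot,t_0)\|_\infty$. Suppose that
\begin{equation}\label{hyp}
m\le\eta,\qquad\sup_{[t_0,t_0+1]}U\le\eta,\qquad\sup_{[t_0,t_0+1]}\io(1-\tilde c)\le\eta,\qquad\int_{t_0}^{t_0+1}\!\!\io|\nabla z|^2\le\eta .
\end{equation}
Then there is $t_1\in(t_0,t_0+1)$ such that $\cF(t_1)\le K_1\eta^{1/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the backward problem.} Let $\psi:=\ln\tilde c\le0$, so that $v=\nabla\psi=-\nabla z$. Let $h$ solve the linear problem
\begin{equation}\label{adj}
\left\{\begin{aligned}
&-h_t-u\cdot\nabla h=\Delta h+\chi v\cdot\nabla h-Vh\quad\text{in }\Omega\times[t_0,t_0+1),\\
&\partial_\nu h=0\ \text{ on }\partial\Omega,\qquad h(\cdot,t_0+1)=1 .
\end{aligned}\right.
\end{equation}
By Lemma~\ref{local}, the coefficients belong to $C^{1+\theta,\frac{1+\theta}2}(\bom\times[t_0,t_0+1])$. So by \cite[IV.5]{LSU}, $h$ is of class $C^{2+\theta,1+\frac\theta2}$ up to $t=t_0+1$, and of class $C^{3+\theta,\frac{3+\theta}2}$ before that time. The maximum principle gives $0<h\le1$. These properties justify the computations below; no bound on the H\"older norms will be used.

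The first equation of \eqref{CSe} and \eqref{adj} give $\ddt\io nh=\io nVh$. Therefore
\begin{equation}\label{dual}
\int_{t_0}^{t_0+1}\!\!\io nVh\le m\le\eta .
\end{equation}
With $\zeta:=\ln h\le0$ and $w=\nabla\zeta$ we have
\begin{equation}\label{pz}
\psi_t=\Delta\psi+|v|^2-V-u\cdot v,\qquad\zeta_t=-\Delta\zeta-|w|^2-\chi v\cdot w+V-u\cdot w .
\end{equation}
In particular,
\[
\ddt\io\zeta\le-\frac12\io|w|^2+\frac{\chi^2}2\io|v|^2+m .
\]
We integrate from $t$ to $t_0+1$, where $\zeta$ vanishes. By \eqref{hyp},
\begin{equation}\label{zeta}
\sup_{[t_0,t_0+1]}\io(-\zeta)+\int_{t_0}^{t_0+1}\!\!\io|w|^2\le C\eta .
\end{equation}
The weight $\omega=h\tilde c^{\,b}$ satisfies $0<\omega\le h\le1$ and $1-\omega\le-\zeta+b(1-\tilde c)$. So \eqref{hyp} and \eqref{zeta} imply
\begin{equation}\label{low}
\sup_{[t_0,t_0+1]}\io(1-\omega)+\int_{t_0}^{t_0+1}\cN\le C\eta .
\end{equation}

\emph{Step 2: the evolution of $J$.} By \eqref{pz}, $\ddt J$ is the sum of the expression in Lemma~\ref{static}, of $J'[-V,V]$, and of $J'[-u\cdot v,-u\cdot w]$.

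The fields $q_v$ and $q_w$ are linear combinations of $v$ and $w$, so they are tangential on $\partial\Omega$. Integrating by parts in \eqref{dJ}, we find
\[
\big|J'[-V,V]\big|=\Big|\io V\Big((1-b)\omega q+\nabla\cdot\big(\omega(q_v-q_w)\big)\Big)\Big|\le C\cD^{1/2}\Big(\io\omega V^2\Big)^{1/2}.
\]
Here $\omega V^2\le nVh$. For the transport terms, \eqref{dJ} gives
\[
J'[-u\cdot v,-u\cdot w]=-\io u\cdot\nabla(\omega q)-\sum_{i=1}^3\io\omega\big(q_{v_i}\,\partial_iu\cdot v+q_{w_i}\,\partial_iu\cdot w\big).
\]
The first integral vanishes. By \eqref{hyp} and \eqref{X}, the rest is bounded in modulus by
\[
C\io|\nabla u||X|^2\le C\eta\|X\|_{H^1}^2\le C\eta(\cD+\cN).
\]
If $\eta_0$ is small, Lemma~\ref{static} and Young's inequality thus yield
\begin{equation}\label{key}
\ddt J\ge\kappa\cD-C\cN-C\io nVh\qquad\text{in }(t_0,t_0+1).
\end{equation}

\emph{Step 3: choice of $t_1$.} Multiply \eqref{key} by $\vartheta(t):=(t-t_0)(t_0+1-t)$ and integrate by parts in time. Since $|J|\le C\cN$ by \eqref{J}, the bounds \eqref{dual} and \eqref{low} show that
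\[
\int_{t_0}^{t_0+1}\vartheta\,\Big(\cD+\io nVh\Big)\le C\eta .
\]
Hence there is $t_1\in[t_0+\frac14,t_0+\frac34]$ at which
\begin{equation}\label{good}
\cD+\io nVh\le C\eta .
\end{equation}

\emph{Step 4: removing the weight.} At time $t_1$ we have
\[
\io|\nabla\omega^{1/4}|^4=\frac1{256}\io\omega|w+bv|^4\le C\eta\qquad\text{and}\qquad\io(1-\omega^{1/4})\le\io(1-\omega)\le C\eta .
\]
Since $\Omega$ is three-dimensional, the Morrey and Poincar\'e inequalities give $\|1-\omega^{1/4}\|_\infty\le C\eta^{1/4}$. For small $\eta_0$ we therefore have $h\ge\omega\ge\frac12$ in $\Omega$ at time $t_1$. Now \eqref{good} gives $\io nV+\io|\nabla z|^4\le C\eta$, and the Cauchy--Schwarz inequality gives $\io|\nabla z|^2\le C\eta^{1/2}$.
\end{proof}

\subsection{A conditional energy inequality}\label{s44}
The second part of the scheme of \cite{Win16b,Black} is that smallness persists. We carry it out for $\cF$, using testing procedures similar to those in \cite[Section 4.3]{Black}.

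\begin{lemma}\label{energy}
There is $\Gamma_0>0$ such that the following holds for each $\Gamma\in(0,\Gamma_0]$ and $t_1\in(0,\Tm)$. If $m\le\Gamma$, $U\le\Gamma$ on $[t_1,\Tm)$ and $\cF(t_1)\le\Gamma$, then $\cF\le\Gamma$ on $[t_1,\Tm)$.
\end{lemma}

\begin{proof}
Let $F(s):=sf_\eps(s)$, $g:=\sqrt{F(n)}$ and $p:=|\nabla z|^2$. Note that $V\le g\le n$. With $\xi:=\frac{\eps s}{1+\eps s}\in[0,1)$ we compute
\[
\frac{sF'(s)}{F(s)}=2-\frac34\xi\in(0,2],\qquad\frac{s^2F''(s)}{F(s)}=2-3\xi+\frac{21}{16}\xi^2\in\Big[\frac5{16},2\Big].
\]
Thus $F''(n)|\nabla n|^2\ge\frac5{16}|\nabla g|^2$ and $F''(n)n^2\le2g^2$. Testing the equation for $n$ with $F'(n)$ and using Young's inequality gives
\begin{equation}\label{e1}
\ddt\io g^2+\frac5{32}\io|\nabla g|^2\le\chi^2\io g^2p .
\end{equation}
From \eqref{zeq} and Bochner's identity we obtain
\begin{align*}
\ddt\io p^2+2\io|\nabla p|^2+4\io p|D^2z|^2\le{}&2\ib p\,\partial_\nu p-4\io p\nabla z\cdot\nabla p\\
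&-4\io V\big(p\Delta z+\nabla p\cdot\nabla z\big)+4\io|\nabla u|p^2 .
\end{align*}
By \eqref{MS} and \eqref{trace}, the boundary term is at most $\frac12\io|\nabla p|^2+C\io p^2$. To the next two integrals we apply Young's inequality, using $|\Delta z|^2\le3|D^2z|^2$. This leads to
\begin{equation}\label{e2}
\ddt\io p^2+\io|\nabla p|^2\le16\io p^3+19\io g^2p+4\io|\nabla u|p^2+C\io p^2 .
\end{equation}
Testing the equation for $z$ with $-2\Delta z$ gives
\begin{equation}\label{e3}
\ddt\io p+\io|\Delta z|^2\le2\io p^2+2\io g^2+2\io|\nabla u|p .
\end{equation}
Let $\cE:=\|g\|_{H^1}^2+\|p\|_{H^1}^2+\|\nabla z\|_{H^1}^2$, so that $\cE\ge\cF$. By H\"older's inequality and $H^1\hookrightarrow L^4(\Omega)$,
\[
\io\big(g^2p+p^3+p^2\big)\le\|p\|_2\big(\|g\|_4^2+\|p\|_4^2+\|\nabla z\|_4^2\big)\le C\cF^{1/2}\cE .
\]
The terms containing $\nabla u$ are bounded by $CU\cE$. Since $\io g\le m$, Ehrling's lemma gives $3\io g^2\le\frac1{32}\io|\nabla g|^2+Cm^2$. Adding \eqref{e1}--\eqref{e3} and using \eqref{MS}, we arrive at
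\[
\cF'+\Big(\kappa-C\cF^{1/2}-CU\Big)\cE\le Cm^2 .
\]
If $\Gamma_0$ is small, then at any time $t\ge t_1$ with $\cF(t)=\Gamma$ we have $\cF'(t)\le-\frac\kappa2\Gamma+C\Gamma^2<0$. So $\cF$ cannot exceed $\Gamma$.
\end{proof}

\subsection{Conditional regularity and stabilization}
Once $\nabla z$ is bounded in $L^4(\Omega)$, linear theory applies. In this subsection the constants may depend on the initial data, but not on $\eps$ or $t$.

\begin{lemma}\label{reg}
Assume \eqref{IR}. There are $\theta\in(0,1)$ and $C>0$ such that the following holds for all $\eps\in[0,1)$ and $T_0\in(0,\Tm)$. If $\|\nabla z\|_4\le1$ on $[T_0,\Tm)$, then $\Tm=\infty$, and for each $t\ge T_0+2$ the functions
\[
n,\qquad z-\min_{\bom}z(\cdot,t),\qquad u
\]
have norm at most $C$ in $C^{2+\theta,1+\frac\theta2}(\bom\times[t,t+1])$.
\end{lemma}

\begin{proof}
By Lemma~\ref{moser}(i), $n$ is bounded on $[T_0+s,\Tm)$ for each $s>0$. So $\Tm=\infty$ by Lemma~\ref{global}, and $V\le n\le C$ for times beyond $T_0+1$. Fix $t\ge T_0+2$ and work on $[t-1,t+1]$. Each of the following steps gives up a short interval at the lower end, and may decrease $\theta$.

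By \eqref{u1}, $u(\cdot,t-1)$ is bounded in $L^2(\Omega)$. As the force is bounded, Duhamel's formula bounds $A^\alpha u$ in a space of H\"older continuous $L^2$-valued functions. Since $\alpha>\frac34$, $u$ is bounded in $C^{\theta,\theta/2}$.

By Morrey's inequality, the oscillation of $z(\cdot,t-1)$ is bounded. Hence, by comparison, $\hat c:=c/\|c(\cdot,t-1)\|_\infty$ satisfies $C^{-1}\le\hat c\le1$. It solves a linear equation with bounded coefficients, so parabolic $L^q$ theory bounds $\nabla\hat c$, and thereby $\nabla z$, in $L^\infty$.

Now $n$ is a bounded solution of an equation in divergence form with bounded coefficients. It is therefore bounded in $C^{\theta,\theta/2}$ (\cite{LSU,PV}), and so is $V$, because $|f_\eps'|\le1$. Schauder estimates (\cite[IV.5]{LSU}) give the asserted bound first for $\hat c$, hence for $z$, and then for $n$. The bound for $u$ follows from the Schauder estimates for the Stokes system (\cite{Sol}).
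\end{proof}

For the large time behavior we return to the energy used in \cite{Win16b,Black}.

\begin{lemma}\label{stab}
There is $\Gamma_1=\Gamma_1(\Omega)>0$ with the following property. Let $(n,c,u)$ satisfy \eqref{CS} and the boundary conditions classically in $\bom\times[T,\infty)$, with $n\ge0$, $c>0$ and $\io n=m>0$. Suppose that $n$, $\nabla z$ and $u$ are bounded in $C^1(\bom)$ uniformly for $t\ge T$, and that $\io|\nabla z|^4\le\Gamma_1$ and $U\le\Gamma_1$ for $t\ge T$. Then \eqref{conv} holds.
\end{lemma}

\begin{proof}
By the strong maximum principle, $n>0$ for $t>T$. Let $\bar n:=m/|\Omega|$ and
\[
E:=\io n\ln\frac n{\bar n}+\frac\chi2\io|\nabla z|^2 .
\]
The terms $\io\nabla n\cdot\nabla z$ cancel in $E'$. Using \eqref{MS} we get
\begin{align*}
E'+\io\frac{|\nabla n|^2}n+\chi\io|\Delta z|^2&\le\chi\io|\Delta z||\nabla z|^2+\chi\io|\nabla u||\nabla z|^2\\
&\le\chi\,C(\Omega)\big(\|\nabla z\|_4+U\big)\io|\Delta z|^2 .
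\end{align*}
For small $\Gamma_1$ the right-hand side is at most $\frac\chi2\io|\Delta z|^2$. Since $n$ is bounded, Poincar\'e's inequality gives
\[
\io n\ln\frac n{\bar n}\le\frac1{\bar n}\io(n-\bar n)^2\le C\io\frac{|\nabla n|^2}n .
\]
Together with \eqref{MS}, this shows that $E$ decays exponentially. By the Csisz\'ar--Kullback inequality, so do $\|n-\bar n\|_1$ and $\|\nabla z\|_1$. The interpolation inequality $\|y\|_\infty\le C\|y\|_{C^1(\bom)}^{3/4}\|y\|_1^{1/4}$ upgrades this to exponential decay in $L^\infty(\Omega)$.

In particular $n\ge\bar n/2$ for large times, so $c$ decays exponentially by comparison. Finally,
\[
\frac12\ddt\io|u|^2+\lambda_1\io|u|^2\le\io(n-\bar n)\nabla\phi\cdot u .
\]
Hence $u$ decays exponentially in $L^2(\Omega)$, and by interpolation in $L^\infty(\Omega)$.
\end{proof}

\subsection{The waiting time. Proofs of Theorems~\ref{thm1} and \ref{thm2}}
Let $\Gamma:=\min\{1,\Gamma_0,\Gamma_1\}$. The preceding results combine to a statement that is uniform in $\eps$.

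\begin{proposition}\label{wait}
There are $m_\star>0$ and $K>0$, depending only on $\Omega$, $\phi$ and $\chi$, with the following property. Assume \eqref{IR} and $m\le m_\star$, and let $T$ be given by \eqref{T}. If $\eps\in[0,1)$ and $\Tm>T$, then $\Tm=\infty$, and for all $t\ge T$ we have
\begin{equation}\label{small}
\io|\nabla z(\cdot,t)|^4\le\Gamma,\qquad U(t)\le\Gamma,
\end{equation}
as well as the H\"older bounds of Lemma~\ref{reg}.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\min\{\eta_0,\Gamma\}]$ such that $K_1\eta^{1/2}\le\Gamma$, and set
\[
m_\star:=\frac\eta{14\tau+2K_u}.
\]
Let $N$ be the least positive integer satisfying
\[
\frac3N\io z_0\le\frac\eta2\qquad\text{and}\qquad K_ue^{-\lambda_1N}\|u_0\|_2\le\frac\eta2,
\]
and put $T_0:=2N\tau$. For a suitable $K=K(\Omega,\phi,\chi)$ we have $T_0+2\le T$.

By \eqref{u2}, $U\le\eta$ on $[N,\Tm)$. So Lemma~\ref{interval} provides $t_0\in[N\tau,T_0-1]$ for which \eqref{hyp} holds. Proposition~\ref{instant} then gives $t_1\in(N,T_0)$ with $\cF(t_1)\le\Gamma$, and by Lemma~\ref{energy} we have $\cF\le\Gamma$ on $[t_1,\Tm)$. The times $t_0$ and $t_1$ may depend on $\eps$, but $T_0$ does not. Lemma~\ref{reg} yields the remaining assertions.
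\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(n,c,u)$ and $(\eps_j)$ be as in Lemma~\ref{limit}. By Lemma~\ref{global}, Proposition~\ref{wait} applies to every $\eps_j$. By \eqref{b1},
\[
0\le\min_{\bom}z_\eps(\cdot,t)\le\frac1{|\Omega|}\Big(\io z_0+mt\Big).
\]
Thus $(n_\eps,z_\eps,u_\eps)$ is bounded in $C^{2+\theta,1+\frac\theta2}(\bom\times[T,t'])$ for every $t'>T$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{2,1}_{loc}(\bom\times[T,\infty))$, and the limit agrees with $(n,z,u)$.

It follows that $c=\|c_0\|_\infty e^{-z}>0$ and $\io n=m$ for $t\ge T$. Also $f_\eps(n_\eps)\to n$ locally uniformly in $\bom\times[T,\infty)$, so that $\mu$ vanishes for $t>T$. The pressure gradients converge locally uniformly by the third equation in \eqref{CSe}. Hence \eqref{CS} and the boundary conditions hold classically for $t\ge T$. The bounds \eqref{small} and the uniform $C^1$ bounds for $n$, $\nabla z$ and $u$ pass to the limit, and Lemma~\ref{stab} gives \eqref{conv}.
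\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Proposition~\ref{wait} with $\eps=0$ shows that $\Tm=\infty$ and that the assumptions of Lemma~\ref{stab} are met. This gives \eqref{conv}. On $\bom\times[0,T]$ the solution is bounded by continuity.
\end{proof}

\end{document}
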